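\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\bD}{\mathbf D}
\newcommand{\dd}{\mathrm d}
\newcommand{\hsum}{\frac1n\sum_{k}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\hp}{\widehat p}
\newcommand{\hq}{\widehat q}

\begin{document}

\title[A short proof of the hydrodynamic limit]
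{A short proof of the hydrodynamic limit for the energy in a pinned
harmonic chain with velocity flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a pinned harmonic chain whose velocities change sign at random
times. Komorowski, Olla and Simon recently obtained a law of large numbers
for its energy profile in the diffusive scale, assuming a fourth-moment
bound on the initial data. We give a short, self-contained proof, which
needs no such bound and yields convergence locally uniformly in time. Each
Fourier mode of the energy is close to an explicit approximate
eigenfunction of the generator. The associated martingale vanishes because,
from any initial configuration, the energy does not stay concentrated on
single sites.
\end{abstract}

\maketitle

\section{Introduction}

A hydrodynamic limit describes the conserved quantities of a large particle
system by a deterministic partial differential equation. For stochastic
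dynamics the standard routes to such a limit are the entropy method
\cite{GPV} and the relative entropy method \cite{Yau}; see \cite{KL}. Both
meet an obstacle in chains of oscillators with energy-conserving noise:
in the diffusive scale one has to control large local energies, and entropy
bounds are too weak for this.

When the chain is harmonic and the noise flips the velocities, the second
moments obey closed equations. The \emph{mean} profile is therefore
accessible. Its diffusive behavior was established in \cite{KOS18} for the
unpinned chain, in \cite{KLO} for a pinned chain with boundary forces, and
in \cite{Luk} for the kinetic temperature of a pinned chain with strong
noise and arbitrary initial data.

Less is known about the \emph{random} profile. Bernardin \cite{Ber} treated
a different conservative noise, at one value of its intensity. Simon
\cite{Sim} carried out the relative entropy method for the unpinned chain
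with flips, started from a local Gibbs state, and indicated how to adapt it
to pinning. Her moment bounds use the fact that the dynamics preserves
mixtures of Gaussian measures. For the pinned chain with general, possibly
deterministic, initial data, the law of large numbers is due to
Komorowski, Olla and Simon \cite{KOS26}. They assume a bound on the fourth
moment of the Fourier transform of the initial wave function, and analyze
the Laplace transform of a stochastic system for four Wigner functions.

This article gives an elementary proof of the theorem of \cite{KOS26}, and
removes the fourth-moment assumption; see Theorem \ref{thm:main} and
Corollary \ref{cor:main}. The mean and the fluctuations are handled
together. No Wigner functions, Laplace transforms, entropy estimates or
compactness arguments are involved, and from the literature we use only
textbook facts on martingales and Fourier series.

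The proof has two ingredients. The first is an explicit quadratic form that
is close to a given Fourier mode of the energy and is almost an
eigenfunction of the generator (Proposition \ref{prop:eigen}). This is an
instance of the perturbed test function method \cite{PSV}. It combines in
one formula the fluctuation-dissipation and equipartition relations
familiar from \cite{BO,Sim,KLO}. The second ingredient shows that no single
momentum carries a macroscopic part of the energy (Proposition
\ref{prop:four}), which makes the martingale term small. We prove that the
averaged correlation of $p_x^2$ and $p_{x+y}^2$ varies slowly with $y$.
Since its sum over $y$ is bounded by conservation of energy, it must be
small everywhere. For this we apply to fourth moments the $\ell^2$
dissipation estimate used for second moments in \cite{JKO,KOS18}. The
argument has a precedent in the gradient bounds on the mean temperature in
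\cite{KLO}. The underlying principle, that invariance under both the flips
and the Hamiltonian flow forces equilibrium, goes back to \cite{FFL}.

As in \cite{KOS26}, only the pinned chain is considered. The diffusion
coefficient we obtain agrees with \cite{KLO} and is half of the one printed
in \cite{KOS26}; see Remark \ref{rem:D}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains the model and the results. In Section
\ref{sec:strategy} we reduce them to an estimate on one Fourier mode,
Theorem \ref{thm:mode}, and derive that estimate from Propositions
\ref{prop:eigen} and \ref{prop:four}. These are proved in Sections
\ref{sec:eigen} and \ref{sec:four}, respectively. The Appendix evaluates
the diffusion coefficient.

\section{Preliminaries and statement of the main result}
\label{sec:prelim}

\subsection{The chain with random flips}
Fix $\omega_0>0$ and $\gamma>0$. For $n\ge3$ let $\T_n=\Z/n\Z$, and let
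$z=(q,p)\in\Omega_n=\R^{\T_n}\times\R^{\T_n}$ denote a configuration. Put
\[
(Kq)_x:=(2+\omega_0^2)q_x-q_{x-1}-q_{x+1}.
\]
Thus $K=\omega_0^2-\Delta$ is symmetric, with spectrum in
$[\omega_0^2,\omega_0^2+4]$. The process $z(t)$ solves
\begin{equation}\label{eq:dyn}
\dd q_x(t)=p_x(t)\,\dd t,\qquad
\dd p_x(t)=-(Kq(t))_x\,\dd t-2p_x(t-)\,\dd N_x(\gamma t),
\end{equation}
where the $N_x$, $x\in\T_n$, are independent Poisson processes of rate one.
If $\sigma_x$ denotes the map that replaces $p_x$ by $-p_x$, the generator
is
\begin{equation}\label{eq:gen}
LG=\sum_x\big(p_x\partial_{q_x}G-(Kq)_x\partial_{p_x}G\big)
+\gamma\sum_x\big(G\circ\sigma_x-G\big).
\end{equation}
We write $\E_z$ for the expectation when $z(0)=z$. The symbol $|\cdot|$
stands for the Euclidean norm and $\|\cdot\|$ for the operator norm.

\subsection{Fourier transform}
Let $\T=\R/\Z$. For $g:\T_n\to\mathbb C$ and $k\in\frac1n\Z/\Z$ set
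$\widehat g(k)=\sum_xg_xe^{-2\pi ikx}$. Sums over $k$ always run over these
$n$ points. We shall use the identities
\begin{equation}\label{eq:fourier}
\hsum|\widehat g(k)|^2=|g|^2,\qquad
\hsum\widehat g(k)\,\widehat h(\xi-k)=\widehat{gh}(\xi),\qquad
\widehat{Kg}(k)=\omega^2(k)\,\widehat g(k),
\end{equation}
where $\omega(k)=(\omega_0^2+4\sin^2\pi k)^{1/2}$ is the dispersion
relation. It is a smooth, even function on $\T$.

\subsection{The energy and the initial data}
The local and total energies are
\[
e_x:=\tfrac12\big(p_x^2+\omega_0^2q_x^2+(q_x-q_{x-1})^2\big),\qquad
\cH:=\sum_xe_x=\tfrac12\big(|p|^2+q\cdot Kq\big).
\]
The dynamics conserves $\cH$. Because $\omega_0>0$, the quantities $\cH(z)$
and $|z|^2$ are comparable, uniformly in $n$. In particular, a process
started from a given $z$ stays in a compact set, so the usual martingale
formulas apply to all polynomials.

Let $T\in C(\T)$ be nonnegative and let $\mu_n$ be a probability measure on
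$\Omega_n$. We make a single hypothesis.

\begin{assumption}\label{ass}
For every $\varphi\in C(\T)$,
\[
\lim_{n\to\infty}\int_{\Omega_n}\Big|\frac1n\sum_xe_x\,
\varphi\Big(\frac xn\Big)-\int_\T T(u)\varphi(u)\,\dd u\Big|\,\dd\mu_n=0 .
\]
\end{assumption}

This is the first of the two conditions in \cite[Assumption 2.3]{KOS26}.
The second one, the fourth-moment bound, is not imposed here.

\subsection{The main results}
Let $\E_n$ be the expectation for the process with initial law $\mu_n$, and
write $e_x^{(n)}(t):=e_x(z(n^2t))$. Let $T(u,t)$ solve
\begin{equation}\label{eq:heat}
\partial_tT=\bD\,\partial_{uu}T,\qquad T(u,0)=T(u),\qquad
\bD:=\frac1{8\pi^2\gamma}\int_\T\omega'(k)^2\,\dd k .
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, for every $\varphi\in C(\T)$ and $t_*>0$,
\[
\lim_{n\to\infty}\E_n\bigg[\sup_{0\le t\le t_*}\Big|\frac1n\sum_x
e_x^{(n)}(t)\,\varphi\Big(\frac xn\Big)
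-\int_\T T(u,t)\varphi(u)\,\dd u\Big|\bigg]=0 .
\]
\end{theorem}

The main results of \cite{KOS26} concern space-time averages. They are
contained in the following consequence.

\begin{corollary}\label{cor:main}
Under Assumption \ref{ass}, let $\Phi\in C_c(\T\times[0,\infty))$ and
\[
X_n:=\frac1n\sum_x\int_0^\infty e_x^{(n)}(t)\,\Phi\Big(\frac xn,t\Big)\dd t,
\qquad X:=\int_0^\infty\!\!\int_\T T(u,t)\Phi(u,t)\,\dd u\,\dd t .
\]
Then, as $n\to\infty$,
\[
\E_nX_n\to X,\qquad \E_n\big|X_n-\E_nX_n\big|\to0,\qquad
\E_n|X_n-X|\to0 .
\]
\end{corollary}

These three limits are Theorem 2.6, Theorem 2.7 and Corollary 2.8 of
\cite{KOS26}, in that order.

\begin{remark}\label{rem:D}
For the same dynamics \eqref{eq:dyn}, the coefficient $\bD$ is printed in
\cite{KOS26} with $4\pi^2\gamma$ in place of $8\pi^2\gamma$. That value has
to be halved; see Appendix \ref{app}. The statement on fluctuations,
\cite[Theorem 2.7]{KOS26}, does not involve $\bD$.
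\end{remark}

\section{Strategy of the proof}
\label{sec:strategy}

\subsection{Reduction to one Fourier mode}
Fix $\eta\in\Z$ and $t_*>0$, and put
\[
\cE(z):=\widehat e\Big(\frac\eta n\Big)=\sum_xe_x\,e^{-2\pi i\eta x/n},
\qquad \lambda:=4\pi^2\eta^2\bD .
\]
From now on the constants $C$, and those implicit in $O(\cdot)$, depend only
on $\omega_0,\gamma,\eta,t_*$. We shall prove an estimate that is uniform in
the initial configuration.

\begin{theorem}\label{thm:mode}
For all $n\ge3$ and $z\in\Omega_n$,
\[
\E_z\Big[\sup_{0\le t\le t_*}\big|\cE(z(n^2t))-e^{-\lambda t}\cE(z)\big|\Big]
\le Cn^{-1/16}\,\cH(z).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Denote by $\delta_n(t,\varphi)$ the difference inside the absolute value in
Theorem \ref{thm:main}. Assumption \ref{ass} with $\varphi=1$ shows that
$\E_n[\cH/n]$ is bounded for large $n$. If $\varphi(u)=e^{-2\pi i\eta u}$,
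then $\int T(u,t)\varphi(u)\dd u=e^{-\lambda t}\int T(u)\varphi(u)\dd u$.
Integrating Theorem \ref{thm:mode} with respect to $\mu_n$, we get
\[
\E_n\Big[\sup_{t\le t_*}|\delta_n(t,\varphi)|\Big]\le
Cn^{-1/16}\,\E_n[\cH/n]+\E_n|\delta_n(0,\varphi)|\longrightarrow0 .
\]
So Theorem \ref{thm:main} holds for trigonometric polynomials. It extends by
density to $C(\T)$, because positivity and conservation of energy give
\begin{equation}\label{eq:dom}
|\delta_n(t,\varphi)|\le\|\varphi\|_\infty
\Big(\frac{\cH}{n}+\int_\T T(u)\,\dd u\Big),\qquad t\ge0 .
\end{equation}
Finally,
$\E_n|X_n-X|\le\int_0^\infty\E_n|\delta_n(t,\Phi(\cdot,t))|\,\dd t$, which
tends to zero by \eqref{eq:dom} and dominated convergence. The other two
limits in Corollary \ref{cor:main} follow from this one.
\end{proof}

\subsection{Two intermediate results and the proof of Theorem \ref{thm:mode}}

\begin{proposition}[Approximate eigenfunction]\label{prop:eigen}
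For each $n\ge3$ there is a complex-valued quadratic form $F$ on $\Omega_n$
such that
\[
|F-\cE|+|n^2LF+\lambda F|\le\frac Cn\,\cH .
\]
\end{proposition}

\begin{proposition}[No concentration]\label{prop:four}
If $n\ge3$ and $\cH(z)=1$, then
\[
\int_0^{t_*}\E_z\Big[\sum_xp_x^4(n^2t)\Big]\dd t\le Cn^{-1/4}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:mode}]
For a given realization of the Poisson processes, $z(t)$ is linear in
$z(0)$. We may therefore assume that $\cH(z)=1$. Consider the martingale
\[
M(t):=e^{\lambda t}F(z(n^2t))-F(z)
-\int_0^te^{\lambda s}\big(n^2LF+\lambda F\big)(z(n^2s))\,\dd s .
\]
By Proposition \ref{prop:eigen}, for $t\le t_*$,
\begin{equation}\label{eq:duhamel}
\big|\cE(z(n^2t))-e^{-\lambda t}\cE(z)\big|\le|M(t)|+\frac Cn .
\end{equation}
By Doob's inequality and the formula for the quadratic variation,
\begin{equation}\label{eq:doob}
\E_z\Big[\sup_{t\le t_*}|M(t)|^2\Big]\le Cn^2\int_0^{t_*}
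\E_z\Big[\sum_x|F\circ\sigma_x-F|^2(z(n^2s))\Big]\dd s .
\end{equation}

Write $(F-\cE)(z)=z\cdot Bz$, with $B$ a complex symmetric matrix.
Proposition \ref{prop:eigen}, applied to real and imaginary parts, gives
$\|B\|\le C/n$. Let $v_x\in\Omega_n$ be the unit vector of the coordinate
$p_x$, so that $\sigma_xz=z-2p_xv_x$. Since $\cE\circ\sigma_x=\cE$,
\[
F(\sigma_xz)-F(z)=-4p_x\big(v_x\cdot Bz-p_x\,v_x\cdot Bv_x\big).
\]
Hence, on the set $\{\cH=1\}$,
\[
\sum_x|F\circ\sigma_x-F|^2\le
32\big(|Bz|^2+\|B\|^2|p|^2\big)\max_xp_x^2
\le\frac C{n^2}\Big(\sum_xp_x^4\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality and Proposition \ref{prop:four}, the right
side of \eqref{eq:doob} is at most $Cn^{-1/8}$. Together with
\eqref{eq:duhamel} this proves the theorem.
\end{proof}

\section{Proof of Proposition \ref{prop:eigen}}
\label{sec:eigen}

\subsection{An exact identity}
Given $k$, put $k_1=k$ and $k_2=\eta/n-k$. For $j=1,2$ abbreviate
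$\hq_j=\hq(k_j)$, $\hp_j=\hp(k_j)$ and $a_j=\omega^2(k_j)$. By
\eqref{eq:fourier},
\[
P:=\sum_xp_x^2\,e^{-2\pi i\eta x/n}=\hsum\hp_1\hp_2 .
\]
The flip part of $L$ multiplies $p_x$ by $-2\gamma$, multiplies $p_xp_y$ by
$-4\gamma$ if $x\ne y$, and annihilates $p_x^2$. Therefore
\begin{equation}\label{eq:table}
\begin{aligned}
L(\hq_1\hq_2)&=\hp_1\hq_2+\hq_1\hp_2,\\
L(\hp_1\hq_2)&=\hp_1\hp_2-a_1\hq_1\hq_2-2\gamma\,\hp_1\hq_2,\\
L(\hq_1\hp_2)&=\hp_1\hp_2-a_2\hq_1\hq_2-2\gamma\,\hq_1\hp_2,\\
L(\hp_1\hp_2)&=-a_1\hq_1\hp_2-a_2\hp_1\hq_2-4\gamma(\hp_1\hp_2-P).
\end{aligned}
\end{equation}
Introduce the following quantities, all depending on $k$:
\begin{gather*}
U:=\hp_1\hp_2+\frac{2a_1a_2}{a_1+a_2}\,\hq_1\hq_2,\qquad
J:=a_2\hp_1\hq_2-a_1\hq_1\hp_2,\\
\beta:=\frac{a_1-a_2}{a_1+a_2},\qquad
\theta:=\frac{(a_1-a_2)^2}{8\gamma^2(a_1+a_2)} .
\end{gather*}
From \eqref{eq:table} we read off
\[
LU=\beta J-4\gamma(\hp_1\hp_2-P),\qquad
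LJ=(a_2-a_1)\hp_1\hp_2-2\gamma J,
\]
and so
\[
L\Big(U+\frac\beta{2\gamma}J\Big)=4\gamma\big(P-(1+\theta)\hp_1\hp_2\big).
\]
Divide by $2(1+\theta)$ and average over $k$. The result is
$n^2LQ=-\lambda_nP$, where
\[
Q:=\hsum\frac{1}{2(1+\theta)}\Big(U+\frac\beta{2\gamma}J\Big),\qquad
\lambda_n:=\hsum\frac{2\gamma n^2\theta}{1+\theta}.
\]

To replace $P$ by an energy, set
\[
V:=\hsum\big(\hp_1\hq_2+\gamma\,\hq_1\hq_2\big),\qquad
h:=\hsum\frac12\big(\hp_1\hp_2+a_1\hq_1\hq_2\big).
\]
Since $\sum_k\hp_1\hq_2=\sum_k\hq_1\hp_2$, the first two lines of
\eqref{eq:table} give $LV=2(P-h)$. We conclude that
\begin{equation}\label{eq:exact}
F:=Q+\frac{\lambda_n}{2n^2}V\qquad\text{satisfies}\qquad
n^2LF=-\lambda_nh .
\end{equation}

\subsection{The end of the proof}
As $\omega$ is smooth, even and at least $\omega_0$, we have, uniformly in
$k$,
\[
a_1-a_2=\frac{2\eta}n\,\omega(k)\omega'(k)+O(n^{-2}),\qquad
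a_1+a_2=2\omega^2(k)+O(n^{-1}).
\]
Consequently $\beta=O(n^{-1})$ and
$n^2\theta=\eta^2\omega'(k)^2/(4\gamma^2)+O(n^{-1})$. The sum defining
$\lambda_n$ is then a Riemann sum, and
\begin{equation}\label{eq:lambda}
\lambda_n=\frac{\eta^2}{2\gamma}\int_\T\omega'(k)^2\,\dd k+O(n^{-1})
=\lambda+O(n^{-1}).
\end{equation}
By \eqref{eq:fourier},
\[
\cE=\hsum\frac12\big(\hp_1\hp_2+b\,\hq_1\hq_2\big),\qquad
b:=\omega_0^2+(1-e^{-2\pi ik_1})(1-e^{-2\pi ik_2}).
\]
Both $b$ and $2a_1a_2/(a_1+a_2)$ equal $a_1+O(n^{-1})$. Thus $F-h$ and
$\cE-h$ are averages over $k$ of linear combinations of the four products in
\eqref{eq:table}, with coefficients $O(n^{-1})$. The Cauchy--Schwarz
inequality and Parseval's identity yield
\[
|F-h|+|\cE-h|\le\frac Cn|z|^2\le\frac Cn\cH,\qquad |h|\le C\cH .
\]
By \eqref{eq:exact},
$n^2LF+\lambda F=\lambda(F-h)+(\lambda-\lambda_n)h$. In view of
\eqref{eq:lambda}, the proposition follows. \qed

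\section{Proof of Proposition \ref{prop:four}}
\label{sec:four}

Throughout this section the process starts from $z$ with $\cH(z)=1$. We use
the coordinates $(f,p)$, where $f:=Kq$. Between flips they obey
$\dot p=-f$ and $\dot f=Kp$. At all times $|p|^2\le2$ and $|f|^2\le C$.

A \emph{monomial} will mean a product of four of the variables $f_x,p_x$,
with repetitions allowed. It is called \emph{odd} if at least one $p_x$
appears in it with an odd exponent.

\subsection{Dissipation of the odd moments}

\begin{lemma}\label{lem:odd}
With the sum extending over all odd monomials $G$,
\[
\int_0^\infty\sum_{G\ \mathrm{odd}}\big(\E_z[G(z(s))]\big)^2\,\dd s\le C .
\]
\end{lemma}

\begin{proof}
Let $Z:=(K^{1/2}q,p)\in\R^{2n}$, so that $|Z|^2=2$. Between flips
$\dot Z=\Lambda Z$, where
$\Lambda=\left(\begin{smallmatrix}0&K^{1/2}\\-K^{1/2}&0\end{smallmatrix}\right)$
is antisymmetric. The tensor of fourth moments
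$m(s):=\E_z[Z(s)^{\otimes4}]$ therefore solves
\[
\dot m=\Lambda_4m+\gamma\sum_x\big(\sigma_x^{\otimes4}-I\big)m .
\]
Here $\Lambda_4$ is the sum of the actions of $\Lambda$ on the four factors,
and it is again antisymmetric.

The matrix $\sigma_x^{\otimes4}$ is diagonal. It changes the sign of the
entries in which $p_x$ occurs an odd number of times, and fixes the others.
Let $\Pi:=I-\prod_x\frac12(I+\sigma_x^{\otimes4})$ be the orthogonal
projection onto the entries whose sign is changed by at least one flip. Then
\[
\frac{\dd}{\dd s}|m|^2
=2\gamma\sum_xm\cdot\big(\sigma_x^{\otimes4}-I\big)m\le-4\gamma|\Pi m|^2 .
\]
Since $|m(0)|^2=|Z|^8=16$, we obtain
$\int_0^\infty|\Pi m(s)|^2\dd s\le4/\gamma$.

Now $(f,p)=\Gamma Z$ with $\Gamma:=K^{1/2}\oplus I$. This matrix commutes
with every $\sigma_x$, so $\Gamma^{\otimes4}$ commutes with $\Pi$. The
expectation of each odd monomial is an entry of $\Pi\Gamma^{\otimes4}m$, and
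$|\Pi\Gamma^{\otimes4}m|\le\|\Gamma\|^4|\Pi m|\le C|\Pi m|$.
\end{proof}

For a polynomial $G$, let $G^{(x)}$ be obtained by adding $x$ to all its
site indices, and define
\[
\av G:=\frac1\tau\int_0^\tau\sum_x\E_z\big[G^{(x)}(z(s))\big]\dd s,
\qquad\tau:=n^2t_* .
\]
For every monomial $G$ we claim that
\begin{equation}\label{eq:rules}
|\av{LG}|\le Cn^{-2},\qquad\text{and}\qquad
|\av G|\le Cn^{-1/2}\quad\text{if $G$ is odd}.
\end{equation}
Indeed, H\"older's inequality gives
$\sum_x|G^{(x)}|\le\sum_x(f_x^4+p_x^4)\le C$. As $L$ commutes with
translations, $\tau\av{LG}$ is the increment of $\E_z[\sum_xG^{(x)}]$ between
the times $0$ and $\tau$. This proves the first bound. If $G$ is odd, its
$n$ translates are odd, and no monomial occurs more than four times among
them. The Cauchy--Schwarz inequality in $(x,s)$ and Lemma \ref{lem:odd} then
give $|\av G|\le C\tau^{-1}(n\tau)^{1/2}$, which is the second bound.

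\subsection{The end of the proof}
Put $c_0:=1/3$ and $c_y:=1$ for $y\in\T_n\setminus\{0\}$, and let
\[
A_y:=c_y\av{p_0^2p_y^2}\ge0 .
\]
Since $\sum_{x,y}p_x^2p_{x+y}^2=|p|^4\le4$, we have
\begin{equation}\label{eq:mass}
\sum_yA_y\le4 .
\end{equation}

Let $y\in\T_n$ and $w=y\pm1$. Then
$(Kp)_w=(2+\omega_0^2)p_w-p_y-p_{2w-y}$, and both $w$ and $2w-y$ differ from
$y$ because $n\ge3$. Applying \eqref{eq:gen}, separately for $y=0$ and
$y\ne0$, we find
\begin{equation}\label{eq:key}
\begin{split}
L\big(c_y\,p_0^2p_yf_w\big)={}&-p_0^2f_yf_w-c_y\,p_0^2p_y^2\\
&+c_y\,p_0^2p_y\big((2+\omega_0^2)p_w-p_{2w-y}-2\gamma f_w\big)
-2\,\mathbf 1_{\{y\ne0\}}\,p_0p_yf_0f_w .
\end{split}
\end{equation}
The value of $c_0$ is chosen so that the first term on the right has the
same coefficient in both cases. Every monomial in the second line contains
$p_y$ with an odd exponent. Hence \eqref{eq:rules} gives
\[
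A_y=-\av{p_0^2f_yf_w}+O(n^{-1/2}).
\]
The average on the right is symmetric in $y$ and $w$. Exchanging their
roles, we conclude that
\[
|A_{y+1}-A_y|\le Cn^{-1/2},\qquad y\in\T_n .
\]
In particular $A_0\le A_y+C\ell n^{-1/2}$ for $0\le y<\ell\le n$. Averaging
over these $y$ and using \eqref{eq:mass},
\[
\frac1{3t_*}\int_0^{t_*}\E_z\Big[\sum_xp_x^4(n^2t)\Big]\dd t
=A_0\le\frac4\ell+\frac{C\ell}{\sqrt n}.
\]
The choice $\ell=\lceil n^{1/4}\rceil$ completes the proof. \qed

\appendix

\section{The value of the diffusion coefficient}
\label{app}

This computation is not needed for the proofs. Let $\alpha=2+\omega_0^2$.
Then $\omega^2(k)=\alpha-2\cos2\pi k$ and
$\omega(k)\omega'(k)=2\pi\sin2\pi k$. We use
\[
4\sin^22\pi k=4-\alpha^2+\omega^2(k)(\alpha+2\cos2\pi k),\qquad
\int_\T\frac{\dd k}{\omega^2(k)}=\frac1{\sqrt{\alpha^2-4}} .
\]
Substituting into \eqref{eq:heat} gives
\[
\bD=\frac1{2\gamma}\int_\T\frac{\sin^22\pi k}{\omega^2(k)}\,\dd k
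=\frac{\alpha-\sqrt{\alpha^2-4}}{8\gamma}
=\frac1{4\gamma}\cdot\frac2{2+\omega_0^2+\omega_0\sqrt{\omega_0^2+4}} .
\]
This is the coefficient $D/(4\gamma)$ found in \cite{KLO} for the same bulk
dynamics. The extra factor $2$ in \cite{KOS26} appears to come from the
relaxation rate of the Wigner function. That rate is $2\gamma n^2$ in the
evolution equations of Section 4.1 there, but is entered as $\gamma n^2$ in
the resolvents of Section 6.1 and Appendix C.

\end{document}
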